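\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\Ef}{\mathcal E}
\newcommand{\Sf}{\mathcal S}
\newcommand{\Df}{\mathcal D}
\newcommand{\Rf}{\mathcal R}
\newcommand{\Wf}{\mathcal W}
\newcommand{\Xf}{\mathcal X}
\newcommand{\Cs}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Regularity of invariant laws for SDE's with jumps]{Time stretching and the exact regularity of invariant laws for SDE's with jumps}
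\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Invariant laws are studied for SDE's with jumps, with a non-constant jump rate and with no regularity of the L\'evy measure. Their H\"older regularity of order $s$ is controlled by an exponent $\Lambda(s)$, which measures expansion transversally to the directions produced by time stretching. For finite atomic noise and analytic coefficients, $\Lambda(s)\le0$ is necessary and sufficient for the potential operators to preserve $C^s$. For noise of infinite intensity, the known conditions for absolute continuity, as well as a bracket condition of arbitrary order, are shown to give $C^\infty$ invariant densities. For noise of finite intensity satisfying a rank condition, a H\"older exponent of the invariant density is given by a variational formula, and it is proved to be exact for almost every jump law.
\end{abstract}

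\maketitle

\section{Introduction}

The subject of this paper is the smoothness of invariant laws for Markov processes with the generator
\begin{equation}\label{gen}
Lf(x)=a(x)\cdot\nabla f(x)+\int_\VV\big[f(\phi_v(x))-f(x)\big]\,b(x,v)\,\pi(dv).
\end{equation}
The drift $a$, the invertible jump maps $\phi_v$ and the jump rate $b$ are smooth in $x$. No regularity is required of $\pi$; it may be purely atomic, with arbitrarily sparse atoms. The jump times are then the only part of the noise that has a density. A.~Kulik \cite{K1} showed, by stretching the time axis, that they suffice to make the transition probabilities absolutely continuous and continuous in variation. At a fixed time one cannot expect more, since the transition density may belong to no $L_{p,loc}$ with $p>1$ (\cite{K1}, Remark 4.1). We show that the jump times do give derivatives to the \emph{invariant} density, and we find how many. There are three results.

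The first one is a general criterion on compact manifolds (Theorem \ref{T1}). We define an exponent $\Lambda(s)$ through the linearized time-reversed process, taken modulo the directions that time stretching can produce. If $\Lambda(s)<0$, invariant densities belong to the H\"older class $C^s$. The condition $\Lambda(s)\le0$ is sufficient for the potential operators to preserve $C^s$, and it is also necessary for finite atomic noise and analytic coefficients.

The second result concerns noise of infinite intensity (Theorems \ref{T2}, \ref{T3}, \ref{T4}). Under the non-degeneracy conditions that give absolute continuity in \cite{K1}, the operator $L^*$ is globally hypoelliptic on a compact manifold. In $\RR^m$ with a dissipative drift, invariant densities belong to the Schwartz class. The same holds for degenerate noise under a H\"ormander-type bracket condition. No lower bound on the growth of $\pi$ at small jumps is needed.

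The third result concerns a finite total rate $\lambda(x)=\int b(x,v)\pi(dv)$ on a compact manifold (Theorem \ref{T5}). Under a rank condition, invariant densities belong to $C^s$ for all positive $s$ below
\begin{equation}\label{sstar}
s_*=\inf_{\beta}\frac{\int(\lambda+\Div a)\,d\beta}{\chi(\beta)}.
\end{equation}
Here $\beta$ runs over the ergodic measures of the flow of $a$ whose smallest Lyapunov exponent $-\chi(\beta)$ is negative. For almost every jump law, in a sense specified in subsection 4.3, the density belongs to no $C^s$ with $s>s_*$. The dimension and the flow are arbitrary.

Our approach does not use integration by parts. This matters because the solution is in general a discontinuous function of the jump times (\cite{K1}, subsection 4.3). To estimate an increment of a function at a small scale $r$, we stretch time by a random amount of order $Kr$. The error is negligible as $r\to0$, and for large $K$ the averaging removes the increment in every direction that stretching can reach. The reduction to small scales follows the pattern of L.~Simon's proof of the Schauder estimates \cite{Si}. The principle that compactness implies smoothness goes back to Kohn and Nirenberg \cite{KN}. Our version of it, Lemma \ref{L3}, combines a splitting of the kernel as in \cite{BT2} with interpolation in the spirit of \cite{BCa}. The exponent $\Lambda(s)$ is an analogue of the essential spectral radius of a transfer operator, see \cite{GL}.

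For infinite intensity, the closest earlier result is Theorem 1.5 of \cite{K2}. It gives a smooth invariant density for additive noise of bounded variation that acts in all directions, under a quantitative non-degeneracy of the drift. The removal of the bounded variation assumption is proposed there as a problem; Theorem \ref{T3} does this for dissipative drifts. For finite intensity, most of the literature concerns randomly switched vector fields, which are a particular case of \eqref{gen}. Absolute continuity was proved in \cite{BH}, \cite{BLMZ}, and smoothness is Open Question 4 in \cite{Ma}. It was studied in dimension one \cite{BHM}, for two transversal fields on the two-dimensional torus \cite{BHLM1}, \cite{BT2}, for two linear fields \cite{BHLM2}, \cite{BB}, and for fast switching under a one-bracket condition \cite{BT1}. The combination of Lyapunov exponents behind \eqref{sstar} appears in \cite{BT2}, as a bound for the spectral radius of a transfer operator.

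We also mention some less directly related work. Jump times were used for absolute continuity in \cite{NS}, and for invariant laws of processes with non-invertible jumps in \cite{Lo}. Results on smooth transition densities need either a regular L\'evy measure, as in \cite{HPZ} and, for non-constant rates, in \cite{F}, \cite{BCl2}, or a lower bound on the frequency of small jumps, as in \cite{Pi}, \cite{Ku}, \cite{K2}, \cite{BCl1}.

\section{Basic constructions and the main results}

\subsection{Basic constructions}
The state space $M$ is either $\RR^m$ or a compact smooth $m$-dimensional manifold without boundary, possibly disconnected, embedded in some $\RR^d$. Densities refer to its volume $dx$. By $C^s$ we denote the H\"older space of bounded functions of order $s\ge0$, with the norm $\|\cdot\|_s$. Functions on a compact $M$ are extended to $\RR^d$ by a fixed retraction and cutoff. Let $(\VV,\pi)$ be a $\sigma$-finite measure space. The coefficients of \eqref{gen} are jointly measurable and always satisfy the following conditions.

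\smallskip
$H_1$. The vector field $a$ is smooth, and its derivatives of every positive order are bounded.

$H_2$. Every $\phi_v=\mathrm{id}+c(\cdot,v)$ is a diffeomorphism of $M$, and $b\ge0$. There exist a $\pi$-integrable function $\gamma:\VV\to(0,1]$ and constants $C_k$, $k\ge0$, such that
\[
\|b(\cdot,v)\|_k\le C_k,\qquad \|\phi_v-\mathrm{id}\|_k+\|\phi_v^{-1}-\mathrm{id}\|_k\le C_k\gamma(v).
\]

A majorant of the rate depending on $v$ can be absorbed in $\pi$. Random switching between vector fields $a_1,\dots,a_n$ on $M_0$ corresponds to $M=M_0\times\mathbb Z_n$ and $\phi_v(x,i)=(x,i+v)$, $v\neq0$.

Let $\nu$ be a Poisson point measure on $\RR^+\times\VV\times\RR^+$ with intensity $d\tau\,\pi(dv)\,dp$. The process with generator $L$ is the unique solution of
\begin{equation}\label{sde}
X_t=x+\int_0^ta(X_\tau)\,d\tau+\int_0^t\int_\VV\int_0^{b(X_{\tau-},v)}c(X_{\tau-},v)\,\nu(d\tau,dv,dp).
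\end{equation}
We call a point $(\tau,v,p)$ of $\nu$ \emph{active} if $p\le b(X_{\tau-},v)$. The stochastic exponent $\Ef_\tau^t$ solves $d\Ef_\tau^t=\nabla a(X_t)\Ef_\tau^t\,dt$, $\Ef_\tau^\tau=I$, with the additional jump $\nabla c(X_{t-},v)\Ef_\tau^{t-}$ at each active point. It maps $T_{X_\tau}M$ bijectively onto $T_{X_t}M$. The flow of $a$ is denoted by $\Phi_t$.

\begin{dfn}
The \emph{stretching space} and the \emph{transversal expansion} at time $t$ are
\[
\Sf_t=\Span\{\Ef_\tau^ta(X_\tau):0\le\tau<t\},\qquad
D_t=\sup_{e\in T_xM,\ |e|=1}\dist(\Ef_0^te,\Sf_t).
\]
\end{dfn}

If the drift is run at speed $1+g(\tau)$ and the active points are kept, the first variation of $X_t$ is $\int_0^tg(\tau)\Ef_\tau^ta(X_\tau)d\tau$. The space $\Sf_t$ consists of these variations.

We consider operators $A=L+V$, where $V$ is bounded with all its derivatives, and put
\[
W_t=\exp\int_0^tV(X_\tau)\,d\tau,\qquad P_t^Af(x)=E_xW_tf(X_t),\qquad R^A_\kappa=\int_0^\infty e^{-\kappa t}P_t^A\,dt .
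\]
This class is closed under formal adjoints. Indeed, $L^*=\hat L+\hat V$, where $\hat L$ has the drift $-a$, the jump maps $\phi_v^{-1}$ and the rate $\hat b$, and
\[
\hat b(x,v)=b(\phi_v^{-1}x,v)\,|\det\nabla\phi_v^{-1}(x)|,\qquad
\hat V=-\Div a+\int_\VV(\hat b-b)\,d\pi .
\]
The integral converges in every $C^k$, because $\|\hat b(\cdot,v)-b(\cdot,v)\|_k\le C_k'\gamma(v)$. Under the symbol $\hat E_x$, the objects $X,W,D$ are those of $L^*$. The \emph{potential operator} $\hat R_\kappa=R_\kappa^{L^*}$, $\kappa>0$, acts in $L_1$ and maps the density of $X_0$ to the density of the discounted occupation measure (see Lemma \ref{L1}).

\begin{dfn}
For $s>0$ and a closed set $\Gamma\subset M$, put
\[
\Lambda(s,\Gamma)=\limsup_{t\to\infty}\frac1t\log\sup_x\hat E_x\big[W_tD_t^s;\ X_\tau\in\Gamma\text{ for all }\tau<t\big],\qquad\Lambda(s)=\Lambda(s,M).
\]
A number $s>0$ is \emph{admissible} if it is not an integer and, in the case $\pi(\VV)=\infty$, exceeds $1$.
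\end{dfn}

\subsection{Conditions for H\"older regularity and for smoothness}
Both theorems of this subsection are proved in Section 3.

\begin{thm}\label{T1}
Let $M$ be compact and $s$ be admissible.

1. If $\mu$ is an absolutely continuous invariant law and $\Lambda(s,\supp\mu)<0$, then the density of $\mu$ belongs to $C^s$.

2. If $\Lambda(s)\le0$, then $\hat R_\kappa C^s\subset C^s$ for every $\kappa>0$.

3. Let $\VV$ be at most countable, $\pi$ be finite, and $M,a,\phi_v$ be real analytic. Then the converse of statement 2 is true.
\end{thm}

The second theorem uses two more conditions.

\smallskip
$H_3$. $M=\RR^m$, and $a(x)\cdot x\le C-c_0|x|^2$ for some $C,c_0>0$.

$H_4$. $P_x(\Sf_t=T_{X_t}M)=1$ for all $x\in M$ and $t>0$.

\begin{thm}\label{T2}
Let $H_4$ hold.

1. If $M$ is compact, then every distribution $u$ with $L^*u\in C^\infty$ belongs to $C^\infty$. In particular, every invariant law has a $C^\infty$ density.

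2. Under $H_3$, every invariant law has a density in the Schwartz class.
\end{thm}

\section{Time stretching at small scales and proofs of Theorems \ref{T1}, \ref{T2}}

In this section $A=L+V$ is any operator of the above class. Constants denoted by $C_*$ depend only on $M$ and $s$. Constants denoted by $\Cs$ may depend also on the bounds in $H_1,H_2$, on $\sup V$, and on the bounds for the derivatives of $V$ of positive order. They do not depend on $\inf V$.

\subsection{The basic estimate}
Put $\eta_t=t+\int_0^t\int_\VV\int_0^{C_0}\gamma(v)\,\nu(d\tau,dv,dp)$. Since $\gamma$ is bounded and integrable, for every $K$ there is $K'$ with $Ee^{K\eta_t}\le e^{K't}$.

Fix $T>0$ and split $[0,T)$ into equal intervals $I_1,\dots,I_J$. This partition plays the role of the differential grid of \cite{K1}. We identify $g\in\RR^J$ with the function $\sum_jg_j1_{I_j}$. Given the solution $X$ of \eqref{sde}, let $\Psi_t^g(z)$ be the solution of
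\[
Z_t=z+\int_0^t(1+g(\tau))\,a(Z_\tau)\,d\tau+\sum_{\tau\le t}c(Z_{\tau-},v),
\]
where the sum is taken over the points that are active \emph{for $X$}.

For finite $\pi$ we also use an expansion over paths. A path $\varpi=(v_1,\dots,v_l;t_0,\dots,t_l)$ follows the flow for the times $t_0,\dots,t_l$ and makes the jumps $\phi_{v_1},\dots,\phi_{v_l}$ in between. Put $|\varpi|=\sum t_j$ and $\lambda=\int b\,d\pi$. Let $\Psi_\varpi(z)$ be the end point of the path started at $z$. Let $\omega_\varpi(z)$ be the product of the rates $b$ at its jumps and of $\exp\int(V-\lambda)$ along it. With $d\varpi=\prod\pi(dv_j)\prod dt_j$ for each $l\ge0$, we have
\begin{equation}\label{paths}
R_\kappa^Af(z)=\int e^{-\kappa|\varpi|}\,\omega_\varpi(z)f(\Psi_\varpi(z))\,d\varpi .
\end{equation}
The same weights on $\{|\varpi|=t\}$ represent the measure $W_t\,dP_z$. The partial derivatives of $\Psi_\varpi(z)$ in $t_0,\dots,t_l$ span the stretching space of the path.

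Denote by $\Df^s$ the set of $u\in C^s$ that are continuously differentiable along the flow of $a$ and satisfy $Au\in C^s$.

\begin{lem}\label{L1}
1. The map $\Psi^g_t(z)$ is smooth in $(z,g)$. For $|g|\le1$, each derivative in $z$ of positive order is bounded by $\Cs e^{\Cs\eta_t}$. For $z$ in a bounded set, each derivative in $(z,g)$ is bounded by $Ce^{C\eta_t}$. Moreover,
\[
\Psi_t^0(x)=X_t,\qquad\nabla\Psi_t^0(x)=\Ef_0^t,\qquad
\partial_{g_j}\Psi_T^0(x)=Y_j:=\int_{I_j}\Ef_\tau^Ta(X_\tau)\,d\tau .
\]

2. The processes $X$ and $\Ef$ depend continuously on $x$ in probability, uniformly on bounded time intervals.

3. For non-integer $s$ one has $\|P_t^Af\|_s\le\Cs e^{\Cs t}\|f\|_s$. If $s$ is admissible, $f\in C^s$ and $\kappa\geq\kappa_0:=\Cs+1$, then $R^A_\kappa f\in\Df^s$ and $(\kappa-A)R_\kappa^Af=f$.

4. The operators $P_t^A$ and $P_t^{A^*}$ are transposed to each other with respect to $dx$.
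\end{lem}

\begin{proof}
Statement 1 follows from the Gronwall lemma, applied pathwise to the equations for the derivatives.

Let $X,X'$ start at $x,x'$, and let $\Sigma_t$ be the sum of $\gamma(v)$ over the points up to time $t$ that are active for exactly one of them. Then $E\Sigma_t\le C\int_0^tE|X_\tau-X'_\tau|d\tau$, and the Gronwall lemma gives
$E\sup_{t\le T}|X_t-X_t'|+E\Sigma_T\le C|x-x'|$.
The two stochastic exponents differ by at most $Ce^{C\eta_T}(\sup_t|X_t-X'_t|+\Sigma_T)$. This proves statement 2. The same argument shows that the solutions with $\pi$ restricted to $\{\gamma>\eps\}$ converge to $X$ as $\eps\to0$.

Let $\pi$ be finite. The expansion over paths shows that $P^A_t$ preserves $C^k$, and a change of variables in it gives statement 4. Let $\partial$ be a partial derivative in the ambient space of order at most $k$. Then $\|[\partial,A]u\|_0\le\Cs\|u\|_k$, because
\[
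\|\partial(u\circ\phi_v)-(\partial u)\circ\phi_v\|_0+\|u\circ\phi_v-u\|_{k-1}\le\Cs\gamma(v)\|u\|_k .
\]
The identity $\partial P^A_tf=P^A_t\partial f+\int_0^tP^A_{t-\tau}[\partial,A]P^A_\tau f\,d\tau$ and the Gronwall lemma give the bound of statement 3 for integer orders. Interpolation gives it for the other orders. The constants do not involve $\pi(\VV)$, so the bound and statement 4 extend to general $\pi$ by truncation. The resolvent equation is standard for finite $\pi$. For $s>1$ it passes to the limit, since the truncated resolvents converge locally in $C^1$.
\end{proof}

Put
\[
\Theta_T=\sup_xE_xW_TD_T^s,\qquad\Theta_T^\infty=\limsup_{|x|\to\infty}E_xW_T\|\Ef_0^T\|^s,
\]
with $\Theta_T^\infty=0$ for compact $M$. The next lemma is the main step of the paper.

\begin{lem}\label{L2}
Let $s$ be admissible, $u_n\in\Df^s$ and $\|u_n\|_0\to0$. Suppose that $U=\limsup\|u_n\|_s$ and $F=\limsup\|Au_n\|_s$ are finite. Then, for every $T>0$,
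\begin{equation}\label{key}
U\le C_*\max(\Theta_T,\Theta_T^\infty)\,U+\Cs Te^{\Cs T}F .
\end{equation}
\end{lem}

\begin{proof}
Write $s=k+\alpha$ with an integer $k$ and $0<\alpha<1$. For a function of $\ell\in\RR$, let $\Delta_r$ be its forward difference of order $k+1$ with step $r$ at $\ell=0$. The norm $\|u\|_s$ is equivalent to $\|u\|_0+\sup r^{-s}|\Delta_r(u\circ x)|$, where $x(\cdot)$ runs over straight segments in the charts of a fixed finite atlas (see \cite{Tr}). We may suppose $U>0$. After passing to a subsequence, we find curves $x_n(\cdot)$ with derivatives bounded by $C_*$, and steps $r_n$, such that
\begin{equation}\label{pick}
U\le C_*\liminf_n r_n^{-s}|\Delta_{r_n}(u_n\circ x_n)| .
\end{equation}
Since $\|u_n\|_0\to0$, we have $r_n\to0$. We may also suppose that either $(x_n(0),x_n'(0))\to(x,e)$ or $|x_n(0)|\to\infty$.

\emph{Step 1: stretching by $O(r_n)$ produces a negligible error.}
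Let $g$ range over a bounded subset of $\RR^J$; in the case $|x_n(0)|\to\infty$ take $g=0$. We write $u,r$ for $u_n,r_n$, start $X$ at $x_n(0)$, and put $z_t(\ell)=\Psi_t^{rg}(x_n(\ell))$. The symbol $\Xi$ stands for variables of the form $Ce^{C\eta_T}$, with $C$ independent of $n$ and $g$. By the It\^o formula,
\begin{equation}\label{ito}
u(x_n(\ell))=EW_Tu(z_T(\ell))-E\int_0^TW_t\big[(1+rg(t))Au+\Rf_t\big](z_t(\ell))\,dt,
\end{equation}
where
\[
\Rf_t=\int_\VV\big[b(X_t,v)-(1+rg(t))b(\cdot,v)\big](u\circ\phi_v-u)\,\pi(dv)+\big[V(X_t)-(1+rg(t))V\big]u .
\]
We apply $r^{-s}\Delta_r$ to \eqref{ito}. By Lemma \ref{L1}, for large $n$ the term with $Au$ contributes at most $\Cs Te^{\Cs T}\|Au\|_s$.

Each square bracket in $\Rf_t$, evaluated at $z_t(\ell)$, is a smooth function $h(\ell)$ with derivatives bounded by $\Xi$. Also $|h(0)|\le\Xi r$, since $|z_t(0)-X_t|\le\Xi r$. Thus the difference of $h$ of order $j\ge0$ at $0$ is at most $\Xi r^{\max(j,1)}$. Put $\sigma=\max(s-1,0)$. For $f\in C^\sigma$, the differences of $f\circ z_t$ of order $k+1-j$ are at most $\Xi r^{\min(k+1-j,\sigma)}\|f\|_\sigma$. The Leibniz rule for differences now gives
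\[
r^{-s}|\Delta_r(\Rf_t\circ z_t)|\le\Xi\Big(\|u\|_\sigma+\int_\VV\|u\circ\phi_v-u\|_\sigma\,\pi(dv)\Big).
\]
By interpolation, $\|u_n\|_\sigma\to0$. The integrand is at most $C\|u_n\|_\sigma$, and for $s>1$ it is also at most $C\gamma(v)\|u_n\|_s$. Since $s$ is admissible, the contribution of $\Rf_t$ tends to zero.

\emph{Step 2: the terminal term.}
Write $u(X_T+ry)$, $y\in\RR^d$, as the Taylor polynomial of degree $k$ at $X_T$ plus $r^sG_n(y)$. The random function $G_n$ vanishes at $0$ together with $k$ derivatives, and the $\alpha$-H\"older seminorm of $\nabla^kG_n$ is at most $C_*\|u_n\|_s$. The polynomial contributes at most $\Xi r^{k+1-s}$ to $r^{-s}\Delta_r(u\circ z_T)$. With $\xi=\Ef_0^Tx_n'(0)$ and $gY=\sum g_jY_j$, we have
\[
|z_T(ir)-X_T-r(i\xi+gY)|\le\Xi r^2,\qquad i=0,\dots,k+1 .
\]
Put $\delta_\xi G=G(\cdot+\xi)-G$. The functions $G_n$ are locally equicontinuous with polynomial bounds, and hence
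\begin{equation}\label{rep}
r_n^{-s}\Delta_{r_n}(u_n\circ x_n)=EW_T\,\delta_\xi^{k+1}G_n(gY)+\epsilon_n(g),\qquad
\limsup_n\sup_g|\epsilon_n(g)|\le\Cs Te^{\Cs T}F .
\end{equation}
For every vector $\xi$,
\begin{equation}\label{dom}
|\delta_\xi^{k+1}G_n|\le C_*\|u_n\|_s|\xi|^s .
\end{equation}
This proves \eqref{key} in the case $|x_n(0)|\to\infty$. In the other case, $W_T,\xi,Y_j$ converge in every $L_p$ to the corresponding variables for the limit pair $(x,e)$, by Lemma \ref{L1}. So \eqref{rep} remains true with these limits, and from now on only $G_n$ depends on $n$.

\emph{Step 3: averaging over the stretchings.}
The left-hand side of \eqref{rep} does not depend on $g$. We replace $g$ by $Kg$ and integrate against a smooth compactly supported probability density $\psi(g)$. Decompose $\xi=\xi'+\vartheta Y$, where $\vartheta\in\RR^J$ and $\xi'$ is orthogonal to all $Y_j$. Then
\[
\delta_\xi^{k+1}G_n=\delta_{\xi'}^{k+1}G_n+\delta_{\vartheta Y}\tilde G_n,\qquad
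\tilde G_n=\sum_{i=0}^k\delta_\xi^i\delta_{\xi'}^{k-i}G_n(\cdot+\xi').
\]
The $\alpha$-H\"older seminorm of $\tilde G_n$ is at most $C|\xi|^k$. Therefore, for a fixed realization of $\nu$ and uniformly in $n$,
\begin{align*}
&\int\delta_{\vartheta Y}\tilde G_n(KgY)\,\psi(g)\,dg\\
&\qquad=\int\big[\tilde G_n(KgY)-\tilde G_n(0)\big]\big[\psi(g-\vartheta/K)-\psi(g)\big]\,dg=O(K^{\alpha-1}),\qquad K\to\infty .
\end{align*}
We let $n\to\infty$ and then $K\to\infty$. By \eqref{pick}, \eqref{dom} and the Fatou lemma with the majorant $CW_T|\xi|^s$,
\[
U\le C_*U\,E_xW_T|\xi'|^s+\Cs Te^{\Cs T}F .
\]
Finally, let $J\to\infty$ along the powers of $2$. The function $\tau\mapsto\Ef_\tau^Ta(X_\tau)$ is right continuous, so the spaces $\Span\{Y_j\}$ increase to $\Sf_T$. Hence $|\xi'|$ decreases to a limit not exceeding $|e|D_T$, and \eqref{key} follows.
\end{proof}

\begin{prop}\label{P1}
Let $M$ be compact and $s$ be admissible. Suppose that $P^A_t$ are contractions in $L_1$, and that $C_*\Theta_T<1$ for some $T$, with $C_*$ from \eqref{key}. Then $R_\kappa^A$ is bounded in $C^s$ for all $\kappa>0$, and
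\begin{equation}\label{apr}
\|R^A_\kappa f\|_s\le C\big(\|f\|_s+\|R^A_\kappa f\|_{L_1}\big),\qquad0<\kappa\le\kappa_0 .
\end{equation}
\end{prop}

\begin{proof}
We claim that $\|u\|_s\le C(\|(\kappa-A)u\|_s+\|u\|_{L_1})$ for $u\in\Df^s$ and $0\le\kappa\le\kappa_0$. Otherwise there are $u_n$ and $\kappa_n\to\kappa$ with $\|u_n\|_s=1$, $\|(\kappa_n-A)u_n\|_s\to0$ and $\|u_n\|_{L_1}\to0$. Then $\|u_n\|_0\to0$ and $\|(A-\kappa)u_n\|_s\to0$. This contradicts Lemma \ref{L2} for $A-\kappa$.

Suppose that $R^A_\kappa$ is bounded in $C^s$ for some $\kappa\in(0,\kappa_0]$. The resolvent identity and Lemma \ref{L1} show that $R^A_\kappa f\in\Df^s$ and $(\kappa-A)R^A_\kappa f=f$. Hence \eqref{apr} holds for this $\kappa$, and the norm of $R^A_\kappa$ in $C^s$ is at most $C(1+1/\kappa)$. By the Neumann series, $R^A_{\kappa'}$ is bounded in $C^s$ for positive $\kappa'$ with $|\kappa'-\kappa|<[C(1+1/\kappa)]^{-1}$. Starting from $\kappa_0$, we reach every $\kappa\in(0,\kappa_0)$ in finitely many steps.
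\end{proof}

\begin{rem}\label{R1}
Let $\pi$ be finite, and replace $u\circ\phi_v$ in $Au$ by $\theta\,u\circ\phi_v$, where $\theta\in\mathbb C$, $|\theta|\le1$. Formula \eqref{ito} remains valid if the same replacement is made in $\Rf_t$ and $W_t$ is multiplied by $\theta$ at every jump. This does not increase $|W_t|$. Hence Lemma \ref{L2} and Proposition \ref{P1} hold for the new operator, with the same $\Theta_T$. The constant in \eqref{apr} is uniform in $\theta$: the jump part is bounded in $C^s$, so $\theta$ can be treated like $\kappa$ in the argument by contradiction.
\end{rem}

\subsection{Proof of Theorem \ref{T1}}
Statement 2 is Proposition \ref{P1} for the operators $L^*-\eps$, $\eps>0$.

\emph{Proof of statement 1.}
Let $\rho$ be the density of $\mu$, and let $\zeta\ge0$ be a smooth function whose zero set is $\Gamma=\supp\mu$. The functions
\[
x\mapsto\hat E_x\Big[W_TD_T^s\exp\Big(-K\int_0^T\zeta(X_\tau)d\tau\Big)\Big]
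\]
are upper semicontinuous. This follows from Lemma \ref{L1}, because $D_T$ is the infimum of the norms of the maps $e\mapsto\Ef_0^Te-\sum_j(l_j\cdot e)\,\Ef_{\tau_j}^Ta(X_{\tau_j})$ on $T_xM$, over finite families of times $\tau_j<T$ and vectors $l_j$. As $K\to\infty$, these functions decrease to the expectation in the definition of $\Lambda(s,\Gamma)$. By compactness, their suprema converge to its supremum. So $T$ and $K$ can be chosen such that Proposition \ref{P1} applies to $A=L^*-K\zeta$.

The stationary process stays in $\Gamma$, and thus $\kappa R_\kappa^A\rho=\rho$. Take smooth $f_n\to\rho$ in $L_1$ and $\kappa_n\to0$ with $\kappa_n\|f_n\|_s\to0$. The functions $\kappa_nR^A_{\kappa_n}f_n$ converge to $\rho$ in $L_1$, and they are bounded in $C^s$ by \eqref{apr}. Hence $\rho\in C^s$.

\emph{Proof of statement 3.}
By the closed graph theorem and the resolvent identity, $\hat R_\kappa$ is bounded in $C^s$ and real analytic in $\kappa>0$. Fix $x\in M$ and a unit vector $e\in T_xM$, and let $x(\ell)$ be the geodesic with these initial data. We use \eqref{paths} for $A=L^*$, and write $y_\varpi=\Psi_\varpi(x)$, $\xi_\varpi=\nabla\Psi_\varpi(x)e$, and $\Sf_\varpi$ for the stretching space.

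For fixed $v_1,\dots,v_l$, the map $(t_0,\dots,t_l)\mapsto y_\varpi$ is analytic, so its rank is constant outside a closed null set. Hence almost all paths with $\dim\Sf_\varpi<m$ are covered by countably many open sets, each of which is mapped submersively onto an embedded submanifold $N_j$ of dimension less than $m$. Assign every point of $\bigcup N_j$ to the first $N_j$ of the least dimension that contains it. This gives disjoint Borel sets $B_j\subset N_j$. A submanifold of smaller dimension is a null set in $N_i$, and two submanifolds of equal dimension have the same tangent space at almost every common point. Therefore
\begin{equation}\label{tang}
\Sf_\varpi=T_{y_\varpi}N_j\quad\text{for almost all $\varpi$ with $\dim\Sf_\varpi<m$ and $y_\varpi\in B_j$.}
\end{equation}

Take finitely many compact sets $K_j\subset B_j$. Take smooth cutoffs $0\le\zeta_j\le1$, equal to $1$ on $K_j$, with disjoint compact supports lying in tubular neighbourhoods of $N_j$. Let $n_j$ be the normal coordinates in these neighbourhoods, let $\zeta$ be a cutoff on $\RR$ equal to $1$ near $0$, and put
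\[
f=\sum_j\zeta_j\,|n_j|^s\,\zeta(|n_j|/\delta).
\]
As $\delta\to0$, the top H\"older seminorm of $|n|^s\zeta(|n|/\delta)$ stays constant, and its norms of lower order tend to zero. Also $\|\nabla n_j\|=1$ on $N_j$. Thus $\|f\|_s\le C_*$ for small $\delta$.

If $y_\varpi\in N_j$, then $|n_j(\Psi_\varpi x(\ell))|=\ell\dist(\xi_\varpi,T_{y_\varpi}N_j)+O(\ell^2)$ for $\ell\geq0$. Otherwise the $j$-th term of $f$ is smooth near $y_\varpi$. So, for every path, $r^{-s}\Delta_r$ applied to $(\omega_\varpi\, f\circ\Psi_\varpi)(x(\ell))$ tends to $c_s\omega_\varpi(x)G(\varpi)$ as $r\to0$, where
\[
G(\varpi)=\sum_j(\zeta_j1_{N_j})(y_\varpi)\dist(\xi_\varpi,T_{y_\varpi}N_j)^s\ge0 .
\]
The constant $c_s=\Delta_1(\ell^s)$ is positive, since the derivative of $\ell^s$ of order $[s]+1$ is positive.

Let $\mathcal L(u)$ be a Banach limit of the sequence $n^s\Delta_{1/n}(u\circ x)$. This is a linear functional on $C^s$ of norm at most $C_*$. For large $\kappa$, the $C^s$ norm of the integrand in \eqref{paths} is integrable, and dominated convergence gives
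\[
\mathcal L(\hat R_\kappa f)=c_s\int e^{-\kappa|\varpi|}\omega_\varpi(x)G(\varpi)\,d\varpi .
\]
The left-hand side is analytic for $\kappa>0$. The Laplace transform of a positive measure is singular at its abscissa of convergence (\cite{W}, Chapter II, Theorem 5b). Hence the identity holds for all $\kappa>0$. We use \eqref{tang}, let the sets $K_j$ exhaust the sets $B_j$ in measure, and sum over an orthonormal basis of vectors $e$. The result is
\[
\sup_x\int_0^\infty e^{-\kappa t}\,\hat E_xW_tD_t^s\,dt\le C_*\|\hat R_\kappa\|_{C^s\to C^s}<\infty .
\]
Since $D_T\le\|\Ef_t^T\|D_t$, we have $\hat E_xW_TD_T^s\le C\hat E_xW_tD_t^s$ for $T-1\le t\le T$. Thus $\Lambda(s)\le\kappa$ for every $\kappa>0$. \qed

\subsection{Proof of Theorem \ref{T2}}
Condition $H_4$ concerns the forward process, and absolute continuity is not assumed. We therefore estimate the forward resolvent and pass to the invariant law by duality.

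Let $S_\delta$, $0<\delta\le1$, be the usual mollifiers at scale $\delta$, glued by a partition of unity if $M$ is compact. They and their transposes $S_\delta^*$ are uniformly bounded in every $C^\sigma$. Put $w=1$ for compact $M$, and
\[
w(x)=(1+|x/q|^2)^{q/2},\qquad q\ge1,
\]
for $M=\RR^m$. Note that $|\nabla^j\log w|\le C_j'\,q\,(q+|x|)^{-j}$ for $j\ge1$. Let $\Xf$ be the space with the norm $\|f/w\|_s$. The operators $S_\delta$ are bounded in $\Xf$ uniformly in $\delta$ and $q$.

\begin{lem}\label{L3}
Let $s\ge0$ and $N>1$. Let $P$ be a Markov operator whose transpose $\hat P$ satisfies $\|\hat P\rho\|_N\le B\|\rho\|_N$, where $B\geq1$. There is $\eps>0$, depending only on $M,s,N,B$, with the following property. Suppose that $P$ is bounded in $\Xf$ and $\|P(I-S_\delta)\|_{\Xf\to\Xf}\le\eps$ for some $\delta$. Then every $P$-invariant law $\mu$ with $\mu(w)<\infty$ has a density in $C^{N-1}$. For compact $M$, the same is true of every distribution $\mu\in(C^s)^*$ such that $\mu-\mu P$ is given by a function in $C^N$.
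\end{lem}

\begin{proof}
Put $H=P(I-S_\delta)$. In both cases $\mu(f)=\mu(Hf)+\langle\rho_0,f\rangle$ for $f\in\Xf$, with some $\rho_0\in C^N$ such that $w\rho_0\in L_1$. Iteration gives $\mu=\sum_{n\ge0}\rho_n$ in the sense of distributions, where $\rho_n=[(I-S_\delta^*)\hat P]^n\rho_0$. With a constant $C'\geq1$ depending only on $M$ and $N$,
\[
\|\rho_n\|_N\le C(C'B)^n,\qquad|\langle\rho_n,f\rangle|=|\langle\rho_0,H^nf\rangle|\le C\eps^n\|f\|_s .
\]
For $0<r\le1$ this implies
\[
\|\rho_n\|_0\le\|\rho_n-S_r\rho_n\|_0+\|S_r\rho_n\|_0\le Cr(C'B)^n+Cr^{-m-s}\eps^n .
\]
Take $r=\eps^{n/(m+s+1)}$ and use $\|\rho\|_{N-1}\le C\|\rho\|_0^{1/N}\|\rho\|_N^{1-1/N}$. The series converges in $C^{N-1}$ as soon as $C'B\,\eps^{1/(N(m+s+1))}<1$.
\end{proof}

Fix non-integer $s,N>1$ and put $A=w^{-1}Lw$, so that $P_t^Af=w^{-1}P^L_t(wf)$. This operator has the rate $b\,(w\circ\phi_v)/w$ and the potential $V=Lw/w$. Under $H_3$, the bounds for $\log w$ and the inequality
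\[
a\cdot\nabla\log w\le q\,\frac{C-c_0|x|^2}{q^2+|x|^2}
\]
show that the constants $\Cs$ of $A$ do not depend on $q$, and that $\limsup_{|x|\to\infty}V\le\Cs-c_0q$. The new rate differs from $b$ by a positive factor $1+O(\gamma(v))$. By the Girsanov theorem the laws of the active points on $[0,T]$ are equivalent, so $H_4$ holds for $A$ too. Thus $\Theta_T=0$ for all $T>0$. Since $\inf_{t\le T}|X_t|\to\infty$ as $|x|\to\infty$, we also have $\Theta_T^\infty\le\Cs e^{(\Cs-c_0q)T}$.

By Lemma \ref{L1} we can fix $\kappa$, independent of $q$, such that $R^A_\kappa$ is bounded in $C^0$ and in $C^s$ uniformly in $q$, and $\hat R_\kappa$ is bounded in $C^N$. Put $P=\kappa R_\kappa^L$ and take $\eps$ from Lemma \ref{L3}. Given $T\le1$, choose $q$ so large that $C_*\Theta_T^\infty\le1/2$.

Let $\delta_n\to0$ and $\|h_n\|_\Xf\le1$. The functions $f_n=w^{-1}(I-S_{\delta_n})h_n$ satisfy $\|f_n\|_s\le C$ and $\|f_n\|_0\to0$. Lemma \ref{L2} applies to $u_n=R_\kappa^Af_n$, since $Au_n=\kappa u_n-f_n$. It gives
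\[
\limsup_{\delta\to0}\|P(I-S_\delta)\|_{\Xf\to\Xf}\le CT,
\]
where $C$ depends neither on $T$ nor on $q$. Choosing $T$, $q$ and $\delta$ in this order, we meet the assumption of Lemma \ref{L3}.

Let $M$ be compact and $L^*u\in C^\infty$. Take $s$ such that the order of $u$ is at most $[s]-1$. Then $u(LR^L_\kappa f)=\langle L^*u,R^L_\kappa f\rangle$ for $f\in C^s$, that is, $u-uP=-\hat R_\kappa L^*u\in C^N$. So $u\in C^{N-1}$, and $N$ is arbitrary.

Under $H_3$, we have $Lw\le C(q)-w$ for large $q$. By this Lyapunov inequality, every invariant law has all moments. By Lemma \ref{L3}, it has a density with bounded derivatives of all orders. Interpolation between the $L_1$ and $C^N$ norms on unit balls shows that the density is a Schwartz function. \qed

\section{Invariant laws of SDE's with jumps}

We now turn to conditions stated through the coefficients. The first two subsections treat the two classes of equations considered in \cite{K1}. The third one treats noise of finite intensity.

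\subsection{SDE's with additive noise}
Let $Z$ be a L\'evy process in $\RR^m$ with finite moments of all orders; its variation may be unbounded. Consider the equation
\begin{equation}\label{add}
X_t=x+\int_0^ta(X_\tau)\,d\tau+Z_t .
\end{equation}

\begin{thm}\label{T3}
Let $H_1$ and $H_3$ hold. Suppose that $X_1$ has a density $p_x$ for every $x$, and that the map $x\mapsto p_x\in L_1$ is continuous. Then every invariant law of \eqref{add} has a density in the Schwartz class.
\end{thm}

By \cite{K1}, Corollary 4.1, the assumption on $p_x$ holds if $Z$ has no Gaussian part and its L\'evy measure $\Pi$ satisfies
\[
\Pi\big(u:(a(x+u)-a(x))\cdot l\ne0\big)=\infty\quad\text{for all $x$ and all $l\ne0$.}
\]

\begin{proof}
We apply Lemma \ref{L3} with $s=0$ and $Pf(x)=E_xf(X_1)$. The random map $\Psi:x\mapsto X_1$ is a diffeomorphism, and the derivatives of $\Psi^{-1}$ are bounded by non-random constants. So $\hat P\rho=E[\rho\circ\Psi^{-1}\det\nabla\Psi^{-1}]$ is bounded in every $C^N$.

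We have $|X_1-\Phi_1x|\le C\sup_{t\le1}|Z_t|$ and $|\Phi_1x|^2\le e^{-2c_0}|x|^2+C$. Hence $\limsup_{|x|\to\infty}Pw/w\le e^{-c_0q}$, and invariant laws have all moments. Further,
\[
\|P(I-S_\delta)\|_{\Xf\to\Xf}\le\sup_x\frac1{w(x)}\int w\,|p_x-S_\delta^*p_x|\,dy .
\]
Outside a large ball, the expression under the supremum is at most $Ce^{-c_0q}$, with $C$ independent of $q$ and $\delta$. On the ball it tends to zero uniformly as $\delta\to0$, since the corresponding functions $wp_x$ form a compact subset of $L_1$. So Lemma \ref{L3} applies for large $q$ and small $\delta$, and we conclude as in subsection 3.3.
\end{proof}

\subsection{SDE's with non-constant jump rate and infinite intensity}
We return to \eqref{sde}. For a vector field $B$, put $\phi_v^*B=(\nabla\phi_v)^{-1}B\circ\phi_v$.

A smooth vector field $\sigma$ is called a \emph{jump direction} if there are a set $\VV'\subset\VV$ with $\pi(\VV')=\infty$ and $\inf_{M\times\VV'}b>0$, and a function $z:\VV'\to\RR\setminus\{0\}$, such that
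\[
z(v)\to0,\qquad\|c(\cdot,v)/z(v)-\sigma\|_1\to0\qquad\text{as }\gamma(v)\to0,\ v\in\VV' .
\]
The basic example is the equation $dX=a(X)dt+\sum_i\sigma_i(X_-)\,dZ^i$, where $Z^i$ are independent pure jump L\'evy processes of bounded variation, with small jumps and arbitrary infinite L\'evy measures. Here each $\sigma_i$ is a jump direction. This remains true if the intensities are multiplied by functions $b(x,v)$ bounded away from zero.

\begin{thm}\label{T4}
Condition $H_4$, and hence Theorem \ref{T2}, holds in each of the following cases.

1. For every $x\in M$ and every non-zero $l\in T_xM$,
\begin{equation}\label{kul}
\int_\VV1\{l\cdot(\phi_v^*a-a)(x)\ne0\}\,b(x,v)\,\pi(dv)=\infty .
\end{equation}

2. The field $a$ and its iterated brackets $[B_1,[B_2,\dots,[B_n,a]\dots]]$, where each $B_i$ is either $a$ or a jump direction, span $T_xM$ at every point $x$.
\end{thm}

Condition \eqref{kul} is the one that gives absolute continuity in \cite{K1}, Theorem 4.2, and the proof in that case follows the idea used there.

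\begin{proof}
For a smooth field $B$, put $e_B(\tau)=(\Ef_0^\tau)^{-1}B(X_\tau)\in T_xM$. The increment of $e_B$ is the integral of $e_{[a,B]}$ plus the sum of the jumps
\begin{equation}\label{jump}
(\Ef_0^{\tau-})^{-1}(\phi_v^*B-B)(X_{\tau-})
\end{equation}
at the active points. We have to show that $S_t=\Span\{e_a(\tau):\tau<t\}$ equals $T_xM$.

1. Fix $t_1<t_2$. On the event $S_{t_1}\ne T_xM$, choose a unit vector $l\perp S_{t_1}$, measurable with respect to the past at time $t_1$. Consider the active points after $t_1$ at which the jump of $e_a$ is not orthogonal to $l$, and let $\tau_1$ be the infimum of their times. There is at most one such point in $(t_1,\tau_1]$, so the compensator of their number on this interval has expectation at most $1$. By \eqref{kul}, the compensator is infinite unless $\tau_1=t_1$. Hence $\dim S_{t_2}>\dim S_{t_1}$ almost surely on our event. It remains to split $[0,t]$ into $m$ intervals.

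2. Suppose that $e_B(\tau)\in S_t$ for all $\tau<t$. Then the jumps of $e_B$ lie in $S_t$, and so does the integral part. By right continuity, $e_{[a,B]}(\tau)\in S_t$ for all $\tau<t$. Let $\sigma$ be a jump direction. Almost surely, for every $\tau$ there are active points with times $\tau_n\downarrow\tau$ and marks $v_n\in\VV'$ such that $\gamma(v_n)\to0$. The corresponding jumps \eqref{jump}, divided by $z(v_n)$, tend to $e_{[\sigma,B]}(\tau)$. So this vector also lies in $S_t$. By induction, $S_t$ contains $e_B(0)=B(x)$ for all the brackets $B$ in the statement.
\end{proof}

\subsection{Finite intensity: the exact H\"older exponent}
In this subsection $M$ is compact, $\pi$ is finite, and $\lambda=\int b\,d\pi$ is positive. For a $\Phi$-invariant probability measure $\beta$, put
\[
\chi(\beta)=\lim_{t\to\infty}\frac1t\int\log\|\nabla\Phi_{-t}\|\,d\beta .
\]
Define $s_*(\Gamma)$ by \eqref{sstar}, the infimum being taken over the ergodic $\beta$ with $\supp\beta\subset\Gamma$ and $\chi(\beta)>0$. We set $\inf\varnothing=\infty$ and $s_*=s_*(M)$. We use the following rank condition at a point $x$, where $\ad_aB=[a,B]$.

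\smallskip
$H_5$. For every $v$, and for both $B=\phi_v^*a$ and $B=(\phi_v^{-1})^*a$, the vectors $a(x)$ and $(\ad_a^jB)(x)$, $j\ge0$, span $T_xM$.
\smallskip

For switching systems, $H_5$ says that $a_i$ and $\ad_{a_i}^ja_{i'}$, $j\ge0$, span the tangent space whenever $i\ne i'$. For generic fields this holds everywhere. Indeed, at a zero of $a_i$ it is the Kalman condition, and elsewhere its failure has infinite codimension in the space of jets.

The number $s_*$ depends only on $a$ and $\lambda$, and not on where the jumps lead. To state its exactness, we vary the jump law and keep $a,\lambda$ fixed. Given a smooth positive probability density $f$ and $\theta\in(0,1)$, let $X^\theta$ be the following process. Each jump is made as in \eqref{sde} with probability $\theta$, and otherwise it leads to an independent point with density $f$. For $\theta$ close to $1$, this is an arbitrarily small perturbation of the jump law. The process is regenerative, and we denote its unique invariant density by $\rho_\theta$.

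\begin{thm}\label{T5}
1. Let $\mu$ be an invariant law of \eqref{sde}, and let $H_5$ hold on $\Gamma=\supp\mu$. Then $\mu$ has a density, which belongs to $C^s$ for $0<s<s_*(\Gamma)$.

2. Let $H_5$ hold on $M$, and let $0<s_*<\infty$. There is a density $f$, depending only on $a$ and $\lambda$, such that
\[
\sup\{s:\rho_\theta\in C^s\}=s_*
\]
for all $\theta$ outside a set of zero logarithmic capacity, and in particular for almost all $\theta$.

3. If $s_*\le0$, then $\rho_\theta$ is unbounded for all $f$ and $\theta$.
\end{thm}

\begin{proof}[Proof of statement 1]
We first show that, along almost every path that stays in $\Gamma$, each jump increases the dimension of the stretching space until it equals $m$. Let a period of the flow start at $y$. Let $l\ne0$ be a covector at $y$ that annihilates the space obtained so far, including $a(y)$. If the period has length $t$ and ends with the jump $\phi_v$, then the dimension increases unless $h(t)=l\cdot(\Phi_t^*\phi_v^*a)(y)$ vanishes. We have
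\[
h^{(j)}(t)=l\cdot(\Phi_t^*\ad_a^j\phi_v^*a)(y),\qquad l\cdot(\Phi_t^*a)(y)=0 .
\]
By $H_5$, the zeros of $h$ with $\Phi_ty\in\Gamma$ have finite order. So they form a countable set, and the claim follows from the Fubini theorem. The same proof applies to the process of $L^*$.

The law $\mu$ is the law of the stationary process at an independent exponential time with parameter $\kappa$. By \eqref{paths}, the paths with at least $m$ jumps give an absolutely continuous part of $\mu$, because for them $(t_0,\dots,t_l)\mapsto\Psi_\varpi(z)$ is almost everywhere a submersion. The probability of the other paths tends to zero as $\kappa\to0$. Hence $\mu$ has a density.

Let $0\le s<s_*(\Gamma)$. Every invariant $\beta$ on $\Gamma$ satisfies
\begin{equation}\label{neg}
s\chi(\beta)<\int(\lambda+\Div a)\,d\beta .
\end{equation}
It is enough to check this for ergodic $\beta$. If $\chi(\beta)>0$, it follows from the definition of $s_*(\Gamma)$. If $\chi(\beta)\le0$, then all Lyapunov exponents are non-negative, and so is their sum $\int\Div a\,d\beta$. Put
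\[
F_t(y)=s\log\|\nabla\Phi_{-t}(y)\|-\int_0^t(\lambda+\Div a)(\Phi_{-\tau}y)\,d\tau .
\]
We claim that, for some $\eps>0$,
\begin{equation}\label{decay}
e^{F_t(y)}\le Ce^{-\eps t}\quad\text{whenever }\Phi_{-\tau}y\in\Gamma\text{ for all }\tau\le t .
\end{equation}
The argument is standard, cf.\ \cite{Sch}. If \eqref{decay} fails, there are such orbit segments with $t_n\to\infty$ and $\liminf F_{t_n}(y_n)/t_n\ge0$. Let $\beta$ be a limit point of their normalized occupation measures. By subadditivity, $F_t(y)\le T^{-1}\int_0^tF_T(\Phi_{-\tau}y)d\tau+CT$. Thus $\int F_T\,d\beta\ge0$ for every $T$, which contradicts \eqref{neg}.

Only the paths with fewer than $m$ jumps contribute to the expectation defining $\Lambda(s,\Gamma)$. For $L^*$, the weight between jumps is $\exp(-\int(\lambda+\Div a))$. We bound $D_t$ by $\|\Ef_0^t\|$ and apply \eqref{decay} to each period. The expectation is then at most $C(1+t)^me^{-\eps t}$. Hence $\Lambda(s,\Gamma)<0$ for $0<s<s_*(\Gamma)$, and Theorem \ref{T1} applies.
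\end{proof}

For the other statements, put
\[
Rf(y)=\int_0^\infty\exp\Big(-\int_0^t(\lambda+\Div a)(\Phi_{-\tau}y)\,d\tau\Big)f(\Phi_{-t}y)\,dt,\qquad
Qu=\int_\VV\hat b\;u\circ\phi_v^{-1}\,d\pi .
\]
Then $Rf$ is the occupation density up to the first jump, for the initial density $f$. The operator $R$ is bounded in $L_1$, and $QR$ is a Markov operator on densities. The function
\begin{equation}\label{series}
u_\theta=\sum_{n\ge0}\theta^nR(QR)^nf
\end{equation}
is the occupation density of one regeneration cycle of $X^\theta$. So $\rho_\theta$ is proportional to $u_\theta$.

\begin{proof}[Proof of statement 3]
The set of invariant measures is compact and $\chi$ is bounded, so $\int(\lambda+\Div a)d\beta\le0$ for some invariant $\beta$. By the Jensen inequality, $\int R1\,d\beta=\infty$. Since $R1$ is lower semicontinuous, it is essentially unbounded. It remains to note that $u_\theta\ge(\min f)R1$.
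\end{proof}

We prove statement 2 in two steps. The first term of \eqref{series} is shown to be no smoother than $s_*$. Then we show that, for almost all $\theta$, the other terms do not cancel its singularity.

\begin{lem}\label{L4}
Let $0<s_*<s$, with $s$ non-integer. Then there are no $C,N$ such that $\|Rf\|_s\le C\|f\|_N$ for all smooth $f$.
\end{lem}

\begin{proof}
Suppose that such an estimate holds. Take an ergodic $\beta$ with $\chi=\chi(\beta)>0$ and $\bar\lambda:=\int(\lambda+\Div a)d\beta<s\chi$. Take $\chi'<\chi$ close to $\chi$, with $\bar\lambda<s\chi'$. By the stable manifold theorem \cite{Ru}, through $\beta$-almost every $y$ there passes a smooth disc $\Wf$, tangent at $y$ to the Oseledets space of the exponent $-\chi$, such that
\[
|\Phi_tp-\Phi_ty|\le Ce^{-\chi't},\qquad p\in\Wf,\ t\ge0 .
\]
We take such a point $y$ that is also recurrent and generic for $\beta$. For $t\in\RR$, put $\omega_t(p)=\exp(-\int_0^t(\lambda+\Div a)(\Phi_\tau p)d\tau)$. Then
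\begin{equation}\label{orbit}
Rf(\Phi_Tp)=\omega_T(p)\int_{-\infty}^T\omega_t(p)^{-1}f(\Phi_tp)\,dt .
\end{equation}
For $p\in\Wf$ and $T\ge0$, the weight $\omega_T(p)$ is comparable to $\omega_T(y)=e^{-\bar\lambda T+o(T)}$. For $t<0$ we have $\omega_t(p)^{-1}\le Ce^{-\eps|t|}$, by \eqref{decay} with $s=0$ and $\Gamma=M$.

\emph{Case 1: $a(y)\ne0$ or $\dim\Wf\ge2$.}
If $a(y)\neq0$, then $a(y)$ is not tangent to $\Wf$, since $|a(\Phi_ty)|$ does not tend to zero. In either situation, $\Wf$ contains a short arc lying in a section transversal to the flow. An orbit segment of duration $2T$ crosses a flow box around this arc at most $CT$ times. So its $\varrho$-neighbourhood meets the arc in a set of length at most $CT\varrho$.

Let $n$ be the dimension of the space of polynomials of degree at most $[s]$ on $\RR^d$. Take $\varrho=c/T$ with a small $c>0$, and choose $p_0,\dots,p_n$ on the arc independently and uniformly. With positive probability, every $p_j$ is at distance more than $\varrho$ from all the segments $\{\Phi_tp_i:|t|\le T\}$, $i\ne j$. Fix such points. There are numbers $c_0,\dots,c_n$ and an index $j$, with $\max_i|c_i|=c_j=1$, such that $\sum_ic_iP(\Phi_Tp_i)=0$ for all the above polynomials $P$. By the Taylor formula,
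\[
\Big|\sum_ic_i\,Rf(\Phi_Tp_i)\Big|\le Ce^{-s\chi'T}\|f\|_N .
\]
Let $0\le f\le1$ be supported in the ball $B(p_j,\varrho)$ and equal to $1$ on $B(p_j,\varrho/2)$, with $\|f\|_N\le CT^N$. By \eqref{orbit},
\[
Rf(\Phi_Tp_j)\ge\frac{\omega_T(y)}{CT},\qquad Rf(\Phi_Tp_i)\le Ce^{-\eps T}\omega_T(y),\quad i\ne j .
\]
Hence $\omega_T(y)\le CT^{N+1}e^{-s\chi'T}$ for large $T$. This contradicts $\bar\lambda<s\chi'$.

\emph{Case 2: $a(y)=0$ and $\dim\Wf=1$.}
Near $y$, the curve $\Wf$ consists of $y$ and of the forward orbits of two points $p_\pm$. Let $\ell$ be the signed arc length on $\Wf$, measured from $y$. The quantities $e^{\chi T}|\ell(\Phi_Tp_\pm)|$ and $e^{\bar\lambda T}\omega_T(p_\pm)$ have positive limits. If $f\ge0$ vanishes near $y$, then \eqref{orbit} gives, on $\Wf$ as $\ell\to\pm0$,
\[
Rf=(B_\pm(f)+o(1))|\ell|^{\bar\lambda/\chi},\qquad
B_\pm(f)=C_\pm\int_\RR\omega_t(p_\pm)^{-1}f(\Phi_tp_\pm)\,dt,\quad C_\pm>0 .
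\]
Since $Rf\in C^s$ and $\bar\lambda/\chi<s$, the Taylor formula forces $B_+(f)=B_-(f)$. This is impossible, because $B_\pm$ are non-zero Radon measures on $M\setminus\{y\}$ carried by two different orbits.
\end{proof}

\begin{proof}[Proof of statement 2]
For non-integer $s>s_*$, the sets $\{f\in C^\infty:\|Rf\|_s\le K\}$ are closed, and they have empty interior by Lemma \ref{L4}. By the Baire theorem, there is a smooth positive probability density $f$ such that $Rf$ belongs to no $C^s$ with $s>s_*$.

The series \eqref{series} is an analytic $L_1$-valued function in the complex disc $|\theta|<1$. Its sum is the $L_1$ limit, as $\kappa\to0$, of the resolvents of $L^*-(1-\theta)Q$ applied to $f$. We have shown that $\Lambda(\sigma)<0$ for $0<\sigma<s_*$. So Proposition \ref{P1} and Remark \ref{R1} give
\begin{equation}\label{disc}
\sup_{|\theta|\le\theta_1}\|u_\theta\|_\sigma<\infty,\qquad\theta_1<1,\quad0<\sigma<s_* .
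\end{equation}
This proves the lower bound on the regularity. It also shows that $u_\theta(x)$ is analytic in $\theta$ for every $x$.

Suppose that the set of $\theta\in(0,1)$ with $u_\theta\in\bigcup_{s>s_*}C^s$ has positive capacity. It is a countable union of compact sets of the form $E=\{\theta\in[1-\theta_0,\theta_0]:\|u_\theta\|_s\le K\}$, with $\theta_0<1$ and non-integer $s>s_*$. So one such $E$ has positive capacity. Take $\theta_1\in(\theta_0,1)$, and let $\delta>0$ be the harmonic measure of $E$ at the point $0$ in the domain $\{|\theta|<\theta_1\}\setminus E$.

For a coordinate segment $x(\cdot)$, consider the analytic function $\theta\mapsto\Delta_r(u_\theta\circ x)$, where the difference has order $[s]+1$. It is bounded by $Cr^s$ on $E$ and, due to \eqref{disc}, by $C(\sigma)r^\sigma$ for $|\theta|\le\theta_1$. The two-constants theorem (\cite{Ra}, Section 4.3) gives
\[
|\Delta_r(u_0\circ x)|\le C(\sigma)\,r^{\delta s+(1-\delta)\sigma}.
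\]
The number $\delta$ does not depend on $\sigma$, so the exponent exceeds $s_*$ when $\sigma$ is close to $s_*$. Since $u_0=Rf$, this contradicts the choice of $f$.
\end{proof}

\subsection{A discussion of the assumptions}
Theorem \ref{T5} shows that infinite intensity is essential for the smoothness in Theorem \ref{T4}. As soon as the flow has one invariant measure with a negative Lyapunov exponent, $s_*$ is finite, and a finite jump rate typically gives finitely many derivatives. If there is no such measure, then $s_*=\infty$, and under $H_5$ the density is $C^\infty$ for every positive rate. This extends to all dimensions the effect found in \cite{BHLM1} on the two-dimensional torus.

The exponent $s_*$ cannot be exact for every jump law. If $a$ and all $\phi_v$ preserve the volume and $b$ does not depend on $x$, then a constant density is invariant. We have proved exactness for almost every point of a segment of jump laws issuing from any given one. We have not proved it within the class of processes with a fixed finite family of jump maps, and the borderline case $s=s_*$ is not decided. Non-invertible jumps, and non-additive noise of unbounded variation, are not covered by our results.

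\end{document}
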